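\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=green]{hyperref}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Weighted waterbag reductions of the Egorov hydrodynamic chains and explicit solutions of the WDVV equation without a constant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trilogarithmic solutions of the WDVV equation were derived in \textbf{\cite{Pav}} from flat waterbag reductions. We drop the flatness assumption and find all solutions of the generalized WDVV equation that have the same two-body form. Generically they are labelled by the weights of the classical orthogonal polynomials. The solutions of \textbf{\cite{Pav}} correspond to the Chebyshev weight. A general weight gives an explicit solution that admits no constant metric.
\end{abstract}

\tableofcontents

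\bigskip

\textit{keywords}: WDVV equation, waterbag reduction, Egorov hydrodynamic chain, Pearson equation, L\"{o}wner equation, Hamiltonian structure.

\section{Introduction}

The WDVV equation is studied in two forms. Let $F_i$ be the matrix $(F_i)_{jn}=F_{ijn}$ of third derivatives of a function $F(x_0,\dots,x_N)$. The \emph{ordinary} equation of topological field theory (see \textbf{\cite{Dubr}}) is
\begin{equation}
F_i\,\eta^{-1}F_j=F_j\,\eta^{-1}F_i, \label{ord}
\end{equation}
where $\eta$ is a constant symmetric non-degenerate matrix. The \emph{generalized} equation of Marshakov, Mironov and Morozov (see \textbf{\cite{MMM}}; and also \textbf{\cite{BM}}, \textbf{\cite{Magri}}) is
\begin{equation}
F_iF_0^{-1}F_j=F_jF_0^{-1}F_i, \label{wdvv}
\end{equation}
where $F_0$ is invertible but need not be constant. It is the form that occurs in Seiberg--Witten theory and in dispersionless hierarchies (see \textbf{\cite{BMRWZ}}).

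Pavlov \textbf{\cite{Pav}} converted Hamiltonian (``flat'') reductions of the Benney, dBKP and modified dBKP chains into explicit solutions with constant $F_0$. Related families are the logarithmic deformations of Ferguson and Strachan \textbf{\cite{FS}}, the $\vee$-systems \textbf{\cite{Ves}}, \textbf{\cite{CV}}, the multi-parameter trigonometric solutions \textbf{\cite{AAF}}, \textbf{\cite{AF}}, \textbf{\cite{FKS}} and the elliptic solutions \textbf{\cite{Str}}. These families, like the generalized Frobenius manifolds (see \textbf{\cite{BFKPS}}), come with a constant metric. In this paper we show that the waterbag construction works without one, and we determine exactly how far it extends.

Everything is holomorphic on a small polydisc, and $F$ is considered modulo quadratic polynomials. The indices $m,k,l$ run over $1,\dots,N$, and $\partial_i=\partial/\partial x_i$.

\textbf{Definition}: \textit{A function is of \textbf{waterbag type} if}
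\begin{equation}
F=\Phi(x_0)+x_0\sum_m W_m(x_m)+\sum_{m<k}\Psi_{mk}(x_m,x_k) \label{type}
\end{equation}
\textit{and $F_{000}$, $F_{0mm}$, $F_{mmk}$ $(m\neq k)$ do not vanish.}

One-body terms are absorbed in $\Psi_{mk}$, and no relation between the functions in (\ref{type}) is assumed. The waterbag prepotentials in Sections 3 and 6 of \textbf{\cite{Pav}} and the $BC_N$ family of \textbf{\cite{AF}} have this form.

The \textbf{scheme}: our solutions are built in four steps.

\textbf{1}. Choose two polynomials $T=T_2\mu^2+T_1\mu+T_0$ and $\Lambda=\Lambda_1\mu+\Lambda_0$.

\textbf{2}. For every $m$ choose a solution $(c_m,s_m,w_m)(x_m)$ of the system
\begin{equation}
\partial_m c_m=\frac{s_mT(c_m)}{w_m},\qquad
\partial_m s_m=\frac{s_m^2T'(c_m)}{2w_m},\qquad
\partial_m w_m=s_m\Lambda(c_m), \label{ode}
\end{equation}
such that $s_mw_m\neq0$ and $c_m\neq c_k$ for $m\neq k$.

\textbf{3}. Choose a polynomial $U=U_1(x_0)\mu+U_0(x)$ with $U_1\neq0$ and
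\begin{equation}
dU=\bigl(\Lambda(\mu)-T'(\mu)\bigr)dx_0+(\Lambda_1-T_2)\sum_m s_m\,dx_m. \label{U}
\end{equation}
It contains two constants of integration.

\textbf{4}. Put
\begin{equation}
\begin{aligned}
&F_{000}=-\frac1{U_1},\qquad F_{0mm}=\frac{s_m^2}{w_m},\qquad
F_{mmk}=\frac{s_m^2s_k}{w_m(c_m-c_k)},\\
&F_{mmm}=-\frac{s_m^3}{w_m^2}\Bigl(U(c_m)+\sum_{k\neq m}\frac{w_k}{c_m-c_k}\Bigr),
\end{aligned} \label{third}
\end{equation}
and let all the components not listed here vanish.

\textbf{Main theorem}:

(a) \textit{For every $N\geq2$, formulas} (\ref{third}) \textit{are the third derivatives of a solution of} (\ref{wdvv}) \textit{of waterbag type.}

(b) \textit{For $N\geq3$, every solution of} (\ref{wdvv}) \textit{of waterbag type is obtained in this way.}

(c) \textit{The matrix $F_0$ is constant if and only if $\Lambda=T'$. Let $N\geq3$ and $T(c_m)\neq0$ for all $m$. If $F$ satisfies} (\ref{ord}) \textit{with some constant $\eta$, then either $\Lambda=T'$, or $T$ is a perfect square and $\Lambda=T'/2$.}

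Thus, for each $T$, the flat waterbag solutions occupy one point of the plane of polynomials $\Lambda$, and every other point also gives explicit solutions. Apart from the exception in (c), these solve (\ref{wdvv}) and not (\ref{ord}). To our knowledge they are new.

\textbf{Remark}: Residue formulas for third derivatives go back to \textbf{\cite{Dubr}}, \textbf{\cite{Krich}} and \textbf{\cite{MMM}}. The reductions behind our solutions are of Schwarz--Christoffel type (cf. \textbf{\cite{GT}}). For $T=1$ they were found, together with their Gaussian weight and their Riemann surface, by Pavlov in \textbf{\cite[Section 4]{Pav2}}, where the WDVV equation is not considered.

Section 2 proves (a) and integrates (\ref{third}). Section 3 proves (b). In Section 4 the solutions are identified with reductions of the Egorov chains. In Section 5 we prove (c) and show that the Gaussian reductions have no local Hamiltonian structure at all. Section 6 contains degenerations. Among them are logarithmic solutions for complex reflection groups and elliptic solutions with a fixed modulus.

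\section{The weighted waterbag and the WDVV equation}

We state the compatibility conditions in a form that also serves the converse.

\textbf{Lemma 1}: \textit{Let $c_m,s_m,w_m$ be functions of $x_m$ satisfying the first two equations} (\ref{ode})\textit{. Put $L_m=\partial_mw_m/s_m$ and let $U=U_1(x_0)\mu+U_0(x)$. Then} (\ref{third}) \textit{are the third derivatives of a function if and only if, for all $m\neq k$,}
\begin{equation}
(\partial_0U)(c_m)=L_m-T'(c_m),\qquad
\partial_kU_0=s_k\Bigl(\frac{L_m-L_k}{c_m-c_k}-T_2\Bigr). \label{comp}
\end{equation}

\textbf{Proof}: Only three kinds of mixed derivatives have to be compared. Write $\delta=c_m-c_k$. From (\ref{ode}) we obtain
\begin{align*}
\partial_mF_{0mm}&=\frac{s_m^3}{w_m^2}\bigl(T'(c_m)-L_m\bigr),\qquad
\partial_0F_{mmm}=-\frac{s_m^3}{w_m^2}(\partial_0U)(c_m),\\
\partial_mF_{mmk}&=\frac{s_m^3s_k}{w_m^2}\Bigl(\frac{T'(c_m)-L_m}{\delta}-\frac{T(c_m)}{\delta^2}\Bigr),\\
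\partial_kF_{mmm}&=-\frac{s_m^3}{w_m^2}\Bigl(\partial_kU_0+\frac{s_kL_k}{\delta}+\frac{s_kT(c_k)}{\delta^2}\Bigr),\\
\partial_kF_{mmk}&=\frac{s_m^2s_k^2}{w_mw_k}\Bigl(\frac{T'(c_k)}{2\delta}+\frac{T(c_k)}{\delta^2}\Bigr).
\end{align*}
The first line gives the first condition (\ref{comp}). Since $T(c_k)=T(c_m)-T'(c_m)\delta+T_2\delta^2$, the next two lines give the second. The last expression is symmetric in $m,k$, because
\begin{equation}
T(c_m)-T(c_k)=\tfrac12\bigl(T'(c_m)+T'(c_k)\bigr)(c_m-c_k). \label{trap}
\end{equation}
Hence $\partial_kF_{mmk}=\partial_mF_{mkk}$ always holds. $\square$

Introduce the rational functions
\begin{equation}
R(\mu)=U(\mu)+\sum_m\frac{w_m}{\mu-c_m},\qquad Y_0=1,\qquad Y_m=\frac{s_m}{\mu-c_m}. \label{R}
\end{equation}

\textbf{Lemma 2}: \textit{Formulas} (\ref{third}) \textit{can be written as}
\begin{equation}
F_{ijn}=-\sum_{R=0}\res\frac{Y_iY_jY_n}{R}\,d\mu. \label{res}
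\end{equation}

\textbf{Proof}: The right-hand side is the sum of the residues at the points $c_m$ and at infinity. Near $c_m$
\[
\frac1R=\frac{\mu-c_m}{w_m}-\Bigl(U(c_m)+\sum_{k\neq m}\frac{w_k}{c_m-c_k}\Bigr)\frac{(\mu-c_m)^2}{w_m^2}+\dots
\]
So this point contributes only if $Y_m$ occurs at least twice, and it gives $F_{0mm}$, $F_{mmk}$ and $F_{mmm}$. At infinity only $Y_0^3$ contributes, and it gives $-1/U_1$. $\square$

\textbf{Proof of (a)}: By (\ref{ode}) we have $L_m=\Lambda(c_m)$, so (\ref{comp}) follows from (\ref{U}). Hence $F$ exists, and the vanishing of $F_{00m}$, $F_{0mk}$, $F_{mkl}$ for distinct $m,k,l$ gives the form (\ref{type}).

The numerator $\Pi=R\prod(\mu-c_m)$ has degree $N+1$ and does not vanish at any $c_m$. The functions $Y_0,\dots,Y_N$ form a basis of the algebra $\mathcal A=\mathbb C[\mu]/(\Pi)$, because a linear combination of them has a numerator of degree at most $N$. By (\ref{res}), $F_{ijn}$ is the value on $Y_iY_jY_n$ of a linear functional on $\mathcal A$. The matrix $F_0$ is diagonal and invertible. Therefore $F_0^{-1}F_i$ is the matrix of multiplication by $Y_i$. These matrices commute, which is (\ref{wdvv}). $\square$

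\subsection{Quadratures}

Put $p_m=F_{0m}$ and denote $d/dp_m$ by a dot. Then (\ref{ode}) becomes
\[
s\dot c=T(c),\qquad 2\dot s=T'(c),\qquad s\dot w=\Lambda(c)w,\qquad dx=w\,dp/s^2,
\]
and $T(c)/s^2$ is a first integral. If $T(c_m)=0$, then $c_m$ is constant, $s_m$ is affine in $p_m$, and $w_m$ is a power or an exponential.

We call a solution \emph{regular} if $T(c_m)\neq0$ for all $m$. In this case a rescaling of $x_m$ gives $s_m=s(c_m)$, where $s=\sqrt T$. Fix a non-zero solution $w(\mu)$ of $Tw'=\Lambda w$ and put $\rho=w/s^3$. Then, up to shifts of the $x_m$,
\begin{equation}
w_m=\varepsilon_mw(c_m),\qquad x_m=\varepsilon_mz_m,\qquad z=\int\rho\,dc,\qquad p=\int\frac{dc}{s}, \label{z}
\end{equation}
where $\varepsilon_m$ are arbitrary non-zero constants. The function $\rho$ satisfies
\[
(T\rho)'=\bigl(\Lambda-\tfrac12T'\bigr)\rho .
\]
This is the general \textbf{Pearson equation}, which defines the weights of the classical orthogonal polynomials (see \textbf{\cite{Boch}}). The case $\Lambda=T'$ is the Chebyshev weight $\rho=1/\sqrt T$, for which $z=p$.

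Let $S=\int s\,dz$. Then (\ref{U}) gives
\[
U=x_0(\Lambda-T')+(\Lambda_1-T_2)\sum_m\varepsilon_mS(z_m)+P(\mu),
\]
where $P=P_1\mu+P_0$ is a constant polynomial. Define $\Phi$, $W$, $V$ by
\[
\Phi'''=-\frac1{(\Lambda_1-2T_2)x_0+P_1},\qquad W_z=p,\qquad V_{zzz}=-\frac{P(c)}{\rho^2s^3}.
\]
Define $\Psi(z,\tilde z)$ by
\begin{equation}
\Psi_{zz\tilde z}=\frac{\tilde s}{\rho s\,(c-\tilde c)},\qquad
\Psi_{zzz}=-\frac1{\rho^2s^3}\Bigl(\frac{\tilde w}{c-\tilde c}+(\Lambda_1-T_2)\tilde S\Bigr) \label{Psi}
\end{equation}
and by the two formulas with $z$ and $\tilde z$ interchanged. A tilde means evaluation at $\tilde z$. These four formulas are compatible by the computation in Lemma 1.

\textbf{Theorem 1}: \textit{One can write $\Psi=\Psi^0-\frac12(z-\tilde z)^2\ln(z-\tilde z)$, where $\Psi^0$ is symmetric and holomorphic near the diagonal. The regular solutions are}
\begin{equation}
\begin{aligned}
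F={}&\Phi(x_0)+\sum_m\varepsilon_m\bigl[x_0W(z_m)+V(z_m)\bigr]\\
&+\sum_{m<k}\varepsilon_m\varepsilon_k\Psi(z_m,z_k)+\frac12\sum_m\varepsilon_m^2\Psi^0(z_m,z_m).
\end{aligned} \label{F}
\end{equation}

\textbf{Proof}: Near the diagonal
\[
\frac1{z-\tilde z}=\frac1\rho\Bigl(\frac1{c-\tilde c}+\frac{\rho'}{2\rho}\Bigr)+O(c-\tilde c).
\]
Hence $\Psi_{zzz}+(z-\tilde z)^{-1}$ and $\Psi_{zz\tilde z}-(z-\tilde z)^{-1}$ are holomorphic, which proves the first claim. On the diagonal
\begin{equation}
\Psi^0_{zz\tilde z}=-\frac1\rho\Bigl(\frac{s'}s+\frac{\rho'}{2\rho}\Bigr),\qquad
\Psi^0_{zzz}=\frac1\rho\Bigl(\frac{w'}w+\frac{\rho'}{2\rho}\Bigr)-\frac{(\Lambda_1-T_2)S}{\rho^2s^3}. \label{diag}
\end{equation}
Since $w=\rho s^3$, the third derivative of $\frac12\Psi^0(z,z)$ equals
\[
\Psi^0_{zzz}+3\Psi^0_{zz\tilde z}=-\frac{(\Lambda_1-T_2)S}{\rho^2s^3}.
\]
Also $W_{zzz}=-(\Lambda-T')/(\rho^2s^3)$. Differentiating (\ref{F}) three times now gives (\ref{third}). $\square$

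\textbf{Example}: Let $T=1$, $\Lambda=-\mu$, $P=0$, so that $\rho=e^{-c^2/2}$. For real variables put
\[
x_m=\varepsilon_m\int_{-\infty}^{c_m}e^{-a^2/2}da,\qquad
f(a)=e^{-a^2/2}\sum_m\varepsilon_m\theta(c_m-a),
\]
where $\theta$ is the Heaviside function. Then (\ref{F}) becomes
\begin{equation}
F=\frac{x_0^2}2\ln x_0-x_0\sum_m\varepsilon_me^{-c_m^2/2}+\frac12\iint f(a)f(b)\ln|a-b|\,da\,db. \label{gauss}
\end{equation}
Indeed, the integral of $\rho(a)\rho(b)\ln|a-b|$ over $a<c$, $b<\tilde c$ satisfies the first equation (\ref{Psi}). By compatibility it satisfies the second one up to a function of $z$. This function is zero, since both sides vanish as $\tilde c\to-\infty$. So the prepotential is essentially the logarithmic energy of a waterbag distribution multiplied by the Gaussian weight.

\section{Classification of the solutions of waterbag type}

\textbf{Lemma 3}: \textit{Let $c_1,\dots,c_n$ be distinct numbers, $n\geq2$, and suppose that}
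\[
\tau_m-\tau_k=(\sigma_m+\sigma_k)(c_m-c_k)\qquad\text{for all } m\neq k.
\]
\textit{Then there is a polynomial $q$ of degree at most two with $q(c_m)=\tau_m$ and $q'(c_m)=2\sigma_m$ for all $m$. It is determined by the data for any two indices.}

\textbf{Proof}: Fix $q$ by $q'(c_1)=2\sigma_1$, $q'(c_2)=2\sigma_2$ and $q(c_1)=\tau_1$. By (\ref{trap}) we may subtract its contribution and assume $\sigma_1=\sigma_2=\tau_1=0$. Then $\tau_2=0$, and $\tau_l=\sigma_l(c_l-c_1)=\sigma_l(c_l-c_2)$ for $l>2$. Thus $\sigma_l=\tau_l=0$. $\square$

We shall also use the following \emph{three index rule}. If $N\geq3$ and, for every pair $m\neq k$, a quantity can be expressed through $x_m$ and $x_k$ alone, then it is constant.

\textbf{Proof of (b)}: Let $F$ be a solution of waterbag type. The matrix $F_0$ is diagonal. Equation (\ref{wdvv}) says that the algebra with structure constants $F_0^{-1}F_i$ is associative. Its basis is $e_0=1,e_1,\dots,e_N$. For $m\neq k$
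\begin{equation}
e_me_k=A_{mk}e_m+A_{km}e_k,\qquad
e_m^2=\frac{F_{0mm}}{F_{000}}+\frac{F_{mmm}}{F_{0mm}}e_m+\sum_{l\neq m}\frac{F_{mml}}{F_{0ll}}e_l. \label{alg}
\end{equation}
Here $A_{mk}=F_{mmk}/F_{0mm}$ is a non-vanishing function of $x_m,x_k$.

\textbf{1}. For distinct $m,k,l$, the coefficient of $e_k$ in $e_k(e_me_l)=e_m(e_ke_l)$ gives
\begin{equation}
A_{km}A_{ml}+A_{kl}A_{lm}=A_{km}A_{kl}. \label{AAA}
\end{equation}
At given values of $x_m,x_k$, call two pairs $(c_m,s_m)$ and $(c_k,s_k)$ \emph{matched} if
\[
s_k=A_{mk}(c_m-c_k),\qquad s_m=A_{km}(c_k-c_m).
\]
A pair with $s_m\neq0$ has exactly one match with the index $k$, and it has $s_k\neq0$. If the pairs with indices $k$ and $l$ are both matched with the pair $m$, then they are matched with each other. Indeed, by (\ref{AAA}),
\[
A_{kl}(c_k-c_l)=s_mA_{kl}\Bigl(\frac1{A_{km}}-\frac1{A_{lm}}\Bigr)=-s_m\frac{A_{ml}}{A_{lm}}=s_l,
\]
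and the same holds with $k$ and $l$ interchanged.

Fix a value of $x_1$. For $k\geq2$ let $(c_k,s_k)(x_k)$ be the match of the pair $(0,1)$ placed at this value. These pairs are matched with each other for all values of their arguments. Next fix a value of $x_2$ and let $(c_1,s_1)(x_1)$ be the match of $(c_2,s_2)$ at this value. It is matched with all pairs $l\geq3$. Through the pair $3$, it is then matched with the pair $2$ for all $x_2$. Thus
\begin{equation}
A_{mk}=\frac{s_k(x_k)}{c_m(x_m)-c_k(x_k)}. \label{A}
\end{equation}

\textbf{2}. Use $p_m=F_{0m}$ as a coordinate instead of $x_m$. Since $A_{mk}=\partial F_{mk}/\partial p_m$, we have $\partial A_{mk}/\partial p_k=\partial A_{km}/\partial p_m$. By (\ref{A}) this reads
\[
s_m\dot c_m-s_k\dot c_k=(\dot s_m+\dot s_k)(c_m-c_k).
\]
Lemma 3 gives a polynomial $T$ of degree at most two with $s_m\dot c_m=T(c_m)$ and $2\dot s_m=T'(c_m)$. Its coefficients are constant by the three index rule. Put $w_m=s_m^2/F_{0mm}$. Then the first two equations (\ref{ode}) hold, and $F_{0mm}$, $F_{mmk}$ have the form (\ref{third}).

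\textbf{3}. Write $F_{mmm}=-s_m^3R_m/w_m^2$. Compare the coefficients of $e_k$ in $e_k(e_m^2)=e_m(e_me_k)$ and divide by $F_{0mm}$. By (\ref{alg}) and (\ref{A}) the result is
\[
\frac1{F_{000}}+\frac{R_m-R_k}{c_m-c_k}+\sum_{l\neq m,k}\frac{w_l}{(c_m-c_l)(c_k-c_l)}=\frac{w_m+w_k}{(c_m-c_k)^2}.
\]
In terms of $\hat U_m=R_m-\sum_{l\neq m}w_l/(c_m-c_l)$ this is
\[
\frac{\hat U_m-\hat U_k}{c_m-c_k}=-\frac1{F_{000}}.
\]
Hence $\hat U_m=U(c_m)$ for a polynomial $U=U_1\mu+U_0$ with $U_1=-1/F_{000}$. All the formulas (\ref{third}) now hold.

\textbf{4}. Apply Lemma 1. By the first condition (\ref{comp}), the polynomial $\Lambda=T'+\partial_0U$ takes the value $L_m(x_m)$ at $c_m(x_m)$. Its degree is at most one, so its coefficients are constant by the three index rule. This gives the third equation (\ref{ode}) and the $dx_0$ term of (\ref{U}). The second condition (\ref{comp}) gives the rest of (\ref{U}). $\square$

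\section{Benney and dBKP hydrodynamic chains}

For a regular solution $F_{mk}=K(p_m,p_k)$, where $\partial_pK(p,\tilde p)=\tilde s/(c-\tilde c)$. An affine change of $\mu$ and a rescaling of $x_0$ reduce $T$ to one of four forms. In the table $a$ and $b$ are arbitrary constants.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c|l}
T & c & K(p,\tilde p) & \rho & \text{weight}\\ \hline
1 & p & \ln(p-\tilde p) & e^{ac^2+bc} & \text{Hermite}\\
\mu^2 & e^p & \ln(e^{-\tilde p}-e^{-p}) & c^ae^{b/c} & \text{Bessel}\\
4\mu & p^2 & \ln\dfrac{p-\tilde p}{p+\tilde p} & c^ae^{bc} & \text{Laguerre}\\
\mu^2-1 & \cosh p & \ln\dfrac{\sinh\frac12(p-\tilde p)}{\sinh\frac12(p+\tilde p)} & (c-1)^a(c+1)^b & \text{Jacobi}
\end{array}
\]
Up to signs and scalings, these kernels are the generating functions of commuting flows that occur in \textbf{\cite{Pav}}. The first two belong to the Benney chain, with two different choices of the space variable. The third belongs to the dBKP chain and the fourth to the modified dBKP chain.

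Let $Y=\sum Y_i\,dx_i$ and $u=F_{00}$. Suppose that the zeros $\mu_i$ of $R$ are simple and are not zeros of $T$. At a given point this excludes only finitely many values of $P_0$.

\textbf{Theorem 2}: \textit{The equation of the Riemann surface}
\begin{equation}
d\lambda=\frac{R(\mu)\,d\mu-T(\mu)\,Y}{w(\mu)} \label{lam}
\end{equation}
\textit{defines a function $\lambda(\mu,x)$. Its critical values $r^i=\lambda(\mu_i)$ are local coordinates. With $\delta_i=\partial/\partial r^i$ and $h_i=\delta_iu$, it satisfies the L\"{o}wner equation}
\begin{equation}
\delta_i\lambda=\frac{T(\mu)\,h_i}{\mu-\mu_i}\,\lambda_\mu. \label{low}
\end{equation}
\textit{The hydrodynamic type systems $\partial_{t^k}F_{0j}=\partial_xF_{kj}$, with space variable $x$, take the diagonal form $r^i_{t^k}=Y_k(\mu_i)r^i_x$. For every fixed $\lambda$ they have the conservation law}
\begin{equation}
p_{t^k}=\partial_xK(p,p_k),\qquad p=p(\mu). \label{gen}
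\end{equation}

\textbf{Proof}: By (\ref{ode}) and (\ref{U}) we have $\partial_0R=\Lambda-T'$ and
\[
\partial_mR=s_m\Bigl(\frac{T(c_m)}{(\mu-c_m)^2}+\frac{\Lambda(c_m)}{\mu-c_m}+\Lambda_1-T_2\Bigr).
\]
Both formulas can be written as $\partial_jR=(\Lambda-T')Y_j-TY_j'$. Since $Tw'=\Lambda w$ and $Y_m$ depends only on $\mu$ and $x_m$, the form (\ref{lam}) is closed.

The differentials $dr^i=-(TY/w)(\mu_i)$ are independent, because the $Y_j$ form a basis of $\mathcal A$. The rational function $Y(\delta_i)$ vanishes at all $\mu_j$ with $j\neq i$. It is therefore a multiple of $R/(\mu-\mu_i)$. Its value at infinity is $\delta_ix_0=-U_1h_i$. Thus $Y(\delta_i)=-h_iR/(\mu-\mu_i)$ with $h_i\neq0$, and (\ref{low}) follows.

For the same reason $\delta_i$ is an eigenvector of $F_0^{-1}F_k$ with the eigenvalue $Y_k(\mu_i)$. So $\delta_iF_{kj}=Y_k(\mu_i)\delta_iF_{0j}$, which is the diagonal form. In particular $\delta_ip_k=s_kh_i/(\mu_i-c_k)$. By (\ref{low}), $\delta_ip=s(\mu)h_i/(\mu_i-\mu)$ at fixed $\lambda$. Hence
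\[
\delta_iK(p,p_k)=\frac{s(\mu)s_kh_i}{\mu-c_k}\Bigl(\frac1{\mu_i-\mu}-\frac1{\mu_i-c_k}\Bigr)=Y_k(\mu_i)\,\delta_ip,
\]
which is (\ref{gen}). $\square$

For $T=1$, equation (\ref{low}) says that
\begin{equation}
r^i_t=\mu_ir^i_x \label{ben}
\end{equation}
is a reduction of the Benney chain with $A^0=u$ (see \textbf{\cite{GT}}). If moreover $\Lambda=0$, then $\lambda$ is a quadratic polynomial plus $\sum\varepsilon_m\ln(\mu-c_m)$, one of the flat reductions of \textbf{\cite{BK}} and \textbf{\cite{Pav}}.

\section{Flat and non-flat reductions}

\subsection{Constant metrics}

\textbf{Proof of (c)}: We have $\partial_mF_{0mm}=s_m^3w_m^{-2}(T'-\Lambda)(c_m)$, and $\Lambda-T'$ has degree at most one. So the entries $F_{0mm}$ are all constant exactly when $\Lambda=T'$. In that case $U_1$ is constant too.

Now let $F$ be regular and satisfy (\ref{ord}). Taking $j=0$ in (\ref{ord}) shows that $F_0^{-1}\eta$ commutes with all the multiplication operators $F_0^{-1}F_i$. It is therefore a multiplication operator itself. Thus $\eta=\sum\xi_iF_i$ for some functions $\xi_i$, and (\ref{third}) gives
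\begin{equation}
\eta_{0m}=\xi_m\frac{s_m^2}{w_m},\qquad \eta_{mk}(c_m-c_k)=\eta_{0m}s_k-\eta_{0k}s_m\quad(m\neq k). \label{eta}
\end{equation}

Suppose first that all $\eta_{0m}$ vanish. Then $\eta=\xi_0F_0$, so $F_{0mm}(x_m)/F_{000}(x_0)$ is constant. Hence every $F_{0mm}$ is constant and $\Lambda=T'$.

Suppose next that some $\eta_{0m}\neq0$. Then (\ref{eta}) shows that $s=a\mu+b$ is a polynomial, so $T$ is a perfect square. Changing the signs of some $x_m$, we may assume $s_m=ac_m+b$ for all $m$. Comparing coefficients in (\ref{eta}) gives $\eta_{0m}=\gamma\neq0$ and $\eta_{mk}=-a\gamma$ for all $m\neq k$. Using $s_m-s_k=a(c_m-c_k)$, we find for the diagonal entries
\[
(\eta_{mm}+a\gamma)\frac{w_m}{s_m}=\ell(c_m),\qquad
\ell(\mu)=\xi_0s(\mu)-\gamma U(\mu)+a\gamma\sum_k\frac{w_k}{s_k}.
\]
The polynomial $\ell$ has degree at most one, and its coefficients are constant by the three index rule.

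If $\ell=0$, the rows $1$ and $2$ of $\eta$ coincide, which is impossible. Hence $w$ is proportional to $s\ell$, and $\Lambda=T'/2+T\ell'/\ell$. This is a polynomial only if $\ell$ is constant or proportional to $s$. These two cases give $\Lambda=T'/2$ and $\Lambda=T'$. $\square$

\subsection{Hamiltonian structures}

Part (c) concerns $F$ in the given coordinates. For the Hermite weight we can say more: the underlying reduction is not flat, so the method of \textbf{\cite{Pav}} does not apply to it in any coordinates.

\textbf{Theorem 3}: \textit{Let $T=1$, $\Lambda\neq0$ and $N\geq3$. Then the system} (\ref{ben}) \textit{has no local Hamiltonian structure of Dubrovin--Novikov type.}

\textbf{Proof}: The compatibility conditions of (\ref{low}) are the Gibbons--Tsarev equations \textbf{\cite{GT}}
\[
\delta_i\mu_j=\frac{h_i}{\mu_i-\mu_j},\qquad \delta_ih_j=\frac{2h_ih_j}{(\mu_i-\mu_j)^2},\qquad i\neq j.
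\]
By Tsarev's theorem \textbf{\cite{Tsar}}, a Hamiltonian structure of (\ref{ben}) is a flat metric of the form $\sum h_i(dr^i)^2/\varphi_i(r^i)$. Suppose that it exists. Reparametrizing the $r^i$, which preserves (\ref{low}), we may take $\varphi_i=1$. The rotation coefficients are then $\beta_{ij}=\sqrt{h_ih_j}/(\mu_i-\mu_j)^2$. They are symmetric, so flatness means $e(\beta_{ij})=0$, where $e=\sum\delta_i$. That is,
\[
e(\mu_i)-e(\mu_j)=\tfrac14\bigl(e(\ln h_i)+e(\ln h_j)\bigr)(\mu_i-\mu_j).
\]
By Lemma 3 there is a quadratic polynomial $q(\mu)$, depending on $r$, with $e(\mu_i)=q(\mu_i)$ and $e(h_i)=2q'(\mu_i)h_i$.

Put $E=e+q\,\partial_\mu$ and $D_i=\delta_i+h_i(\mu_i-\mu)^{-1}\partial_\mu$. Using (\ref{trap}) for $q$ we get
\[
[E,D_i]=\bigl(\tfrac32q''h_i-\delta_iq\bigr)\partial_\mu .
\]
Both $E$ and $D_i$ are tangent to the $N\geq3$ hypersurfaces $\mu=\mu_j$, $j\neq i$. The coefficient above has degree at most two in $\mu$ and vanishes on them, so $[E,D_i]=0$. Since $D_i\lambda=0$ for all $i$, it follows that locally $E\lambda=\varphi(\lambda)$, where $\varphi$ does not depend on $r$. Thus
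\[
g:=\varphi(\lambda)=\frac{QR}{w},\qquad Q=q-\sum_i\frac{h_i}{\mu_i-\mu}\neq0.
\]
The functions $X=\varphi'(\lambda)=g_\mu w/R$ and $Z=\varphi(\lambda)\varphi''(\lambda)=QX_\mu$ are rational in $\mu$.

Assume that $\varphi''\neq0$. The point $(X,Z)$ moves on a curve that does not depend on $r$, and this curve is rational by L\"{u}roth's theorem. Let $\psi(X,Z)$ generate its function field. Then $\psi$ is rational in $\mu$ and $D_i\psi=0$. So all the $N+1\geq4$ points $\mu_i$ are critical for $\psi$, and $\deg\psi\geq3$.

On the other hand, at fixed $r$ the differential
\[
\frac{X\,dX}{Z}=\frac{dg}{g}=d\ln(QR)-\Lambda\,d\mu
\]
is the pull-back of a rational differential under $\psi$. It has exactly one multiple pole, at $\mu=\infty$, and the order of this pole is at most three. At a point of ramification index $\kappa$, a pole of order $n$ pulls back to a pole of order $\kappa(n-1)+1$. Hence $\psi$ is totally ramified at infinity and $\deg\psi\leq2$, a contradiction.

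So $\varphi$ is affine. But $g$ is single-valued in $\mu$, whereas $\lambda$ has a logarithmic singularity at $c_1$. Hence $\varphi$ is constant and $w=QR/g$ is rational. This contradicts $w=\exp\int\Lambda\,d\mu$ with $\Lambda\neq0$. $\square$

\section{Degenerations of the weighted waterbag}

\subsection{Solutions without the variable $x_0$}

\textbf{Theorem 4}: \textit{In} (\ref{F}) \textit{omit $\Phi$ and put $x_0=0$, $P_1=0$. At the points where $U=U_0\neq0$, the resulting function of $x_1,\dots,x_N$ has invertible matrices $F_k$ and satisfies}
\[
F_mF_k^{-1}F_l=F_lF_k^{-1}F_m\qquad\text{for all } m,k,l.
\]

\textbf{Proof}: Formula (\ref{res}) remains valid for non-zero indices, because the integrand is $O(\mu^{-3})$ at infinity. Now $\Pi$ has degree $N$, and $Y_1,\dots,Y_N$ form a basis of $\mathcal A$. The residue pairing on $\mathcal A$ is non-degenerate and each $Y_k$ is invertible. Hence $F_k$ is invertible, and $F_k^{-1}F_m$ is multiplication by $Y_m/Y_k$. $\square$

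For $\Lambda=T'$, the choices $T=4\mu$ and $T=\mu^2-1$ give the $B_N$ family of \textbf{\cite{CV}} and the $BC_N$ family of \textbf{\cite{AAF}}. Each of them therefore has a two-parameter deformation. We describe two other members.

\textbf{1}. \emph{Complex reflection groups.} Let $\nu\geq2$ be an integer. Take $T=\mu^2$, $\Lambda=(2-1/\nu)\mu$ and $s=c=z^{-\nu}$. Then $w=-zc^2/\nu$ and $U_0=\mathrm{const}-\nu^{-1}\sum\varepsilon_kz_k^{1-\nu}$. Formulas (\ref{third}) give
\begin{align*}
F_{mmk}&=\frac{\nu z_m^{\nu-1}}{\varepsilon_m(z_m^\nu-z_k^\nu)},\\
F_{mmm}&=\frac{\nu}{\varepsilon_mz_m}-\frac{\nu z_m^{\nu-2}}{\varepsilon_m^2}\Bigl(\sum_{k\neq m}\frac{\varepsilon_kz_k}{z_m^\nu-z_k^\nu}+\mathrm{const}\Bigr).
\end{align*}
Summing partial fractions over the roots of unity, we obtain
\begin{align*}
F={}&-\frac12\sum_{m<k}\sum_{\omega^\nu=1}\frac{\varepsilon_m\varepsilon_k}{\omega}(z_m-\omega z_k)^2\ln(z_m-\omega z_k)\\
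&+\frac\nu2\sum_m\varepsilon_m^2z_m^2\ln z_m+\gamma\sum_m\varepsilon_mz_m^{\nu+1},
\end{align*}
where $\gamma$ is arbitrary. For $\gamma=0$ this is a solution of Veselov's logarithmic form on the mirrors of $G(\nu,1,N)$. It is not a $\vee$-system, since its canonical form $\sum x_mF_m=\nu(\sum dx_m)^2$ has rank one. The same mirrors carry solutions of a different system, the oriented associativity equations (see \textbf{\cite{AF2}}).

\textbf{2}. \emph{Elliptic solutions with a fixed modulus.} Let $y(z)$ be the lemniscatic sine, $y_z^2=1-y^4$. Take $T=1-\mu^2$, $\Lambda=-3\mu/2$, $c=y_z$ and $s=y^2$. Then $w=-y^3/2$. With $y_m=y(z_m)$ we get
\begin{align*}
F_{mmk}&=-\frac{2y_my_k^2}{\varepsilon_m(c_m-c_k)},\\
F_{mmm}&=\frac2{\varepsilon_m^2}\Bigl(\sum_{k\neq m}\frac{\varepsilon_ky_k^3}{c_m-c_k}+\sum_k\varepsilon_k\int_0^{z_k}y^2dz+\gamma\Bigr).
\end{align*}
The mixed third derivatives are elliptic functions of the linear coordinates $z_m=x_m/\varepsilon_m$. In contrast with \textbf{\cite{Str}}, the modulus is not one of the variables.

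\subsection{The weighted Zakharov reduction}

As in the flat case (see \textbf{\cite{BK}}, \textbf{\cite{Pav}}), the bags can be merged in pairs.

\textbf{Theorem 5}: \textit{For every $T\neq0$, $\Lambda$ and $P$ for which $\Phi$ is defined, the function}
\begin{align*}
F={}&\Phi(x_0)+\sum_mn_m\bigl[x_0p_m+V_z(z_m)\bigr]+\sum_{m<k}n_mn_kK(p_m,p_k)\\
&+\frac12\sum_mn_m^2\ln\frac{n_m}{\rho(c_m)T(c_m)}
\end{align*}
\textit{of the variables $x_0,z_m,n_m$ satisfies} (\ref{wdvv})\textit{. Here $c_m$ and $p_m$ are the functions of $z_m$ given by} (\ref{z}).

\textbf{Proof}: In (\ref{F}) take pairs of bags with the weights $\pm M$ at the points $z_m\pm n_m/(2M)$. This is a linear change of the variables other than $x_0$, so it preserves (\ref{wdvv}). Let $M\to\infty$. The terms with $W$ and $V$ tend to the first sum. The interactions between different pairs tend to the second sum, since $\Psi_{z\tilde z}=K+\mathrm{const}$.

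The terms inside one pair give
\[
\tfrac12n_m^2\ln(n_m/M)+\tfrac12n_m^2\Psi^0_{z\tilde z}(z_m,z_m)+o(1).
\]
By (\ref{diag}), $\Psi^0_{z\tilde z}(z,z)=-\ln(\rho T)+\mathrm{const}$. After the quadratic terms are removed, the convergence is locally uniform. The limit of $F_0$ is invertible, because it consists of $\Phi'''$ and of $2\times2$ blocks with determinants $-(dp/dz)^2$. Hence (\ref{wdvv}) passes to the limit. $\square$

For instance, one pair with the weight of (\ref{gauss}) gives the three component solution
\[
F=\frac{x_0^2}2\ln x_0+x_0nc+\frac{n^2}2\ln n+\frac{n^2c^2}4,\qquad z=\int_{-\infty}^ce^{-a^2/2}da,
\]
in the variables $x_0,z,n$.

\section{Conclusion and outlook}

Explicit waterbag solutions of the WDVV equation do not depend on flatness. They depend on the Pearson equation, which for $N\geq3$ is necessary as well as sufficient. Flatness selects special weights inside each classical family.

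Three questions are not settled here. Theorem 3 is proved only for $T=1$; for the other three forms of $T$ we have shown that a general $F$ admits no constant metric, but we have not excluded Hamiltonian structures of the reduction. The solutions of Theorem 4 are not claimed to exhaust the two-body solutions without the variable $x_0$. Finally, the generic Egorov chain is elliptic and has a moving modulus, so its weighted reductions require a wider ansatz than (\ref{type}).

\end{document}
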